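\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[A Short Proof of the Azar--Gabrielov Bounds]{A Short Proof of the Azar--Gabrielov Lower Bounds in Real Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The codimension 2 subspaces that meet $2d-3$ real tangents and one real secant of the rational normal curve of degree $d$ need not all be real. Azar and Gabrielov found a combinatorial lower bound for the number of real ones. We give a short proof of their theorem. A convexity argument replaces their analysis of the Wronski covering and its monodromy, and one inequality, obtained by adding up perimeters of faces, replaces their estimates with Young tableaux. We also obtain a closed bound when three points of tangency lie between the ends of the secant.
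\end{abstract}
\maketitle

\section{Introduction}

A classical problem of Schubert calculus asks for the subspaces of codimension 2 in $\mathbb{CP}^d$ that meet $2d-2$ given lines. For generic lines there are $u_d=\frac1d\binom{2d-2}{d-1}$ of them. Eremenko and Gabrielov~\cite{EG1} proved that all are real if the lines touch the rational normal curve $z\mapsto[1:z:\dots:z^d]$ at real points. This is a case of the B.~and M.~Shapiro conjecture, which Mukhin, Tarasov and Varchenko~\cite{MTV} later proved for all Grassmannians. The analogous conjecture for flag varieties is false~\cite{So,RSSS}. In particular, non-real solutions can appear as soon as one tangent is replaced by a secant.

\begin{prob}\label{prob}
Let $y_1,\dots,y_{2d-3},r,s$ be distinct points of $\Rb=\R\cup\{\infty\}$, with exactly $k$ of the $y_i$ in the arc $(r,s)$, where $1\le k\le 2d-4$. Find the number $N$ of distinct real subspaces of codimension $2$ that meet the tangents at $y_1,\dots,y_{2d-3}$ and the secant through the points with parameters $r$ and $s$.
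\end{prob}

The equations of a real subspace of codimension 2 form a \emph{pencil}, that is, a plane $\langle p,q\rangle$ in the space of real polynomials of degree at most $d$. Its Wronskian $p'q-pq'$ has $2d-2$ roots on the Riemann sphere. The tangent conditions say that the $y_i$ are among them, and the secant condition then says that $f=p/q$ satisfies $f(r)=f(s)$. So $N$ counts real rational functions with critical points $y_i$ and with $f(r)=f(s)$, up to fractional linear transformations of the target.

\begin{rem}
A \emph{base point} is a common zero of $p$ and $q$, where $\infty$ is a zero of any polynomial of degree less than $d$. It is a multiple root of the Wronskian, so a solution can have one only at some $y_i$. As in~\cite{AG}, such solutions are counted, the base point being regarded as a double critical point. Only finitely many pencils have a given Wronskian. Hence, for fixed $y_i$ and $r$ and all but finitely many $s$, every solution is a function of degree exactly $d$.
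\end{rem}

If $(r,s)$ contains none or all of the $y_i$, all complex solutions are real, by a theorem of Eremenko, Gabrielov, M.~Shapiro and Vainshtein~\cite{EGSV}. For the remaining cases, Azar and Gabrielov~\cite[Theorem 6.12]{AG} bounded $N$ from below by a sum over noncrossing matchings, whose terms are computed by an algorithm. We prove their bound in Theorem~\ref{main}. We know of no earlier proof other than theirs.

We keep the basic idea of~\cite{EGSV,AG}: move the free critical point and apply the intermediate value theorem to the increment of $f$ on $[r,s]$. The use of collisions of critical points to sharpen the estimates also comes from~\cite{AG}. What changes is the two steps that take up most of that paper.

First, Azar and Gabrielov lift a path analytically through the Wronski map, follow the matching through each collision, and use a local expansion to remove the jumps of the increment. (For the monodromy of this map in greater generality, see~\cite{Pu,Le}.) We keep the critical points sorted. The path then stays in the closure of a convex set, the matching never changes, and both the pencil and the increment extend to the collisions because a finite connected set is a point. Second, they estimate the increment with Young tableaux, in three cases followed by a correction from the complementary arc. All these estimates are instances of Lemma~\ref{ineq}.

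The proof uses no statement from~\cite{AG}. Like the original, it starts from the Eremenko--Gabrielov classification of functions with simple real critical points.

\section{Nets and the inverse of the Wronski map}

In this section, we attach a continuous family of pencils to each noncrossing matching and extend it to collisions of two critical points.

Put $n=2d-2$. In both source and target we identify $\R/\Z$ with $\Rb$ by $x\mapsto\tan\pi x$, and we represent points of this circle by real numbers, with $r<s<r+1$.

\begin{defn}
A \emph{configuration} is a nondecreasing sequence $x=(x_i)_{i\in\Z}$ with $x_{i+n}=x_i+1$. Its \emph{arc} $i\in\Z/n$ is $[x_i,x_{i+1}]$, and has \emph{sign} $(-1)^i$. The strictly increasing configurations form an open convex set $\Delta\subset\R^n$. A \emph{collision} is a configuration in which exactly one arc collapses to a point, this point being different from $r$ and $s$. A pencil \emph{lies over} $x$ if the roots of its Wronskian are $x_1,\dots,x_n$.
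\end{defn}

A \emph{net} is a noncrossing perfect matching of $\Z/n$. There are $u_d$ nets. Drawn in a disc, the \emph{chords} of a net cut it into $d$ \emph{faces}. All arcs on the boundary of a face have the same sign, which we call the sign of the face. Each chord separates a positive face from a negative one. An arc is a \emph{leaf} if a chord joins its ends, or equivalently if it is the only arc of its face.

If $\langle p,q\rangle$ lies over $x\in\Delta$ and $f=p/q$, then the part of $f^{-1}(\Rb)$ in the upper half-plane consists of disjoint curves joining the $x_i$ in pairs. This is the net of the pencil, and $f$ maps the boundary of each of its faces homeomorphically onto $\Rb$. These facts and the next theorem are from~\cite{EG1}; see also~\cite[Section 1]{EG3}.

\begin{thm}[Eremenko--Gabrielov]\label{EG}
For every net $\gamma$ and every $x\in\Delta$, exactly one pencil $\Lambda_\gamma(x)$ over $x$ has net $\gamma$. It depends continuously on $x$.
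\end{thm}

We also use the classical fact that finitely many pencils lie over any configuration; see~\cite[Section 1.1]{EG3}.

Fix an inner product on the polynomials, and always form $f=p/q$ from an orthonormal basis of the pencil. Then $f$ is determined up to an isometry of the target circle $\R/\Z$. Following the labelings of~\cite{EG1}, define the \emph{length} $\ell(c)$ of a curve $c\subset f^{-1}(\Rb)$ as the length of the path $f\circ c$ in $\R/\Z$. Thus \emph{every face has perimeter $1$}. On the source circle, length has the density $|f'|$, which varies continuously in the uniform norm as long as the pencil has no base point.

For $x\in\Delta$ and the pencil $\Lambda_\gamma(x)$, put
\[
L_\gamma(x)=\sum_{i\in\Z}(-1)^i\,\ell\bigl([x_i,x_{i+1}]\cap[r,s]\bigr).
\]
This function is continuous on $\Delta$, and $|L_\gamma|\le d$. Since $f$ reverses direction exactly at the points $x_i$,
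\begin{equation}\label{cong}
L_\gamma(x)\equiv\pm\bigl(f(s)-f(r)\bigr)\pmod 1 .
\end{equation}

\begin{lem}\label{extend}
The maps $\Lambda_\gamma$ and $L_\gamma$ extend continuously to the collisions, and \eqref{cong} remains true there.
\end{lem}

\begin{proof}
The map $\Phi=(\Lambda_\gamma,L_\gamma)$ takes values in a compact space. Let $x$ be a collision, let $B_\varepsilon$ be the ball of radius $\varepsilon$ about $x$, and let
\[
K=\bigcap_{\varepsilon>0}\overline{\Phi(\Delta\cap B_\varepsilon)}
\]
be the set of limit values of $\Phi$ at $x$. As $\Delta\cap B_\varepsilon$ is convex, $K$ is a nested intersection of nonempty compact connected sets, so it is nonempty and connected. If $(\Lambda,L)\in K$, then $\Lambda$ lies over $x$, which leaves finitely many choices for $\Lambda$. Neither $r$ nor $s$ is a base point of $\Lambda$, so \eqref{cong} passes to the limit and leaves finitely many choices for $L\in[-d,d]$. Hence $K$ is a single point.
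\end{proof}

The next lemma is known (compare~\cite{EG2} and~\cite[Corollary 2]{EG3}); we include a proof.

\begin{lem}\label{distinct}
Let $x$ be a collision with collapsed arc $e$. Then different nets $\gamma$ give different pencils $\Lambda_\gamma(x)$. If $e$ is not a leaf of $\gamma$, then $\Lambda_\gamma(x)$ has no base point.
\end{lem}

\begin{proof}
Take $x^\nu\to x$ with $x^\nu\in\Delta$, and represent $\Lambda_\gamma(x^\nu)$ and $\Lambda_\gamma(x)$ by $f_\nu$ and $f$, using convergent bases. Then $f_\nu\to f$ locally uniformly away from $y=x_e$, and also near $y$ unless $y$ is a base point. Fix a small disc $U$ about $y$. Outside $U$ the critical points of $f$ are real and simple. So the implicit function theorem applies to the equation $\operatorname{Im}f(z)/\operatorname{Im}z=0$, written in affine charts, up to and including the real axis. It shows that, for large $\nu$, the chords of $f_\nu$ outside $U$ are small deformations of the curves of $f^{-1}(\Rb)$ in the upper half-plane.

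If $y$ is a base point, cancelling the common factor removes the double root of the Wronskian, so $f$ is injective near $y$ and none of these curves meets $\partial U$. The chord from $x^\nu_e$ therefore stays in $U$, and $e$ is a leaf.

Otherwise $f$ has local degree 3 at $y$, and the curves cross $\partial U$ transversally at exactly two points. Since $f_\nu(U)$ is small, $U$ does not contain the boundary of a face, so $x^\nu_e$ and $x^\nu_{e+1}$ are not joined inside $U$. They are therefore joined to those two points, in the only noncrossing way.

In both cases $f$ determines all chords of $\gamma$.
\end{proof}

\section{Upper and lower bounds for the increment}

In this section, we estimate $L_\gamma$ by counting faces.

Fix a net $\gamma$ and integers $a<b<a+n$. Consider the sets of arcs $A=\{a,\dots,b\}$ and $B=\{b,\dots,a+n\}$ in $\Z/n$; they share only $a$ and $b$. Let $e$ be an arc, other than $a$ and $b$, that is not a leaf. We also allow $e=\emptyset$, meaning that no arc is chosen. Write $\ell_i$ for the length of arc $i$, and put $\ell_\emptyset=0$.

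\begin{defn}
For a set $X$ of arcs, let $P(X)$ and $Q(X)$ be the numbers of positive and negative faces with an arc in $X$. Let $P$ and $Q$ be the total numbers of positive and negative faces. Put
\[
\alpha_e=P-P(B\setminus e)-Q(A\setminus e),\qquad
\beta_e=P(A\setminus e)+Q(B\setminus e)-Q .
\]
\end{defn}

Reversing all signs turns $(\alpha_e,\beta_e)$ into $(-\beta_e,-\alpha_e)$.

\begin{lem}\label{ineq}
Let $x\in\Delta$ satisfy $x_a<r<x_{a+1}$ and $x_b<s<x_{b+1}$. Let $\delta>0$ be the smaller of the lengths of $[x_a,r]$ and $[r,x_{a+1}]$. Then
\[
\alpha_e+(\delta-\ell_e)\le L_\gamma(x)\le\beta_e-(\delta-\ell_e).
\]
\end{lem}

\begin{proof}
Let $S$ consist of the positive faces with an arc in $A\setminus e$ and the negative faces with no arc in $B\setminus e$. Then $\beta_e$ is the sum of the perimeters of the faces in $S$, taken with their signs.

Consider a chord of a negative face in $S$. Since $e$ is not a leaf, the chord has an end at which neither arc is $e$. The negative arc at that end is not in $B$, so the positive one is in $A\setminus e$. Thus the positive face across the chord is also in $S$. It follows that the chords contribute a nonnegative amount to the sum, and
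\[
\beta_e+\ell_e\ \ge\sum_{i\in A,\ i\text{ even}}\ell_i\ -\sum_{i\notin B,\ i\text{ odd}}\ell_i .
\]
The right side differs from $L_\gamma(x)$ only in the arcs $a$ and $b$. In $L_\gamma(x)$ they contribute their parts in $[r,s]$, whereas here they are counted in full if positive and omitted if negative. Either change increases the sum, and the change at $a$ does so by at least $\delta$. This is the upper bound. Reversing all signs gives the lower bound.
\end{proof}

\begin{rem}\label{same}
These numbers are the ones in~\cite[Section 5]{AG}. Take $a$ even, and suppose that $m$ chords have exactly one end among $a+1,\dots,b$. The faces with arcs in both $A$ and $B$ form a chain of $m+1$ faces separated by these chords, with signs $+,-,+,\dots$. The other faces with an arc in $A$ correspond to the chords $\{a+i,a+j\}$ with $0<i<j\le b-a$, and are positive exactly when $j$ is odd. If $O$ and $E$ count such chords with $j$ odd and even, then $b-a=m+2O+2E$ and
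\[
\alpha_\emptyset=O-E-\lceil m/2\rceil,\qquad
\beta_\emptyset=O-E+\lfloor m/2\rfloor+1 .
\]
Up to the factor $2\pi$, this is the interval of~\cite[Theorem 5.16]{AG}. Deleting an arc $e$ with $a<e<b$ has an effect exactly when both its ends belong to the $m$ chords. It then lowers $\beta$ by 1 if $e$ is even and raises $\alpha$ by 1 if $e$ is odd, as in~\cite[Theorem 5.17]{AG}. Finally, exchanging $A$ and $B$ turns $(\alpha_e,\beta_e)$ into $(c-\beta_e,c-\alpha_e)$, where $c=P-Q$ is the increment over the whole circle. So their correction from the arc $(s,r)$ is the case $b<e<a+n$.
\end{rem}

\section{Lower bounds for arbitrary $k$}

In this section, we move the free critical point around the circle and count the integer values of $L_\gamma$.

A \emph{window} is a pair $(a,b)$ with $b-a\in\{k,k+1\}$, taken modulo $(n,n)$. We number the windows by $j\in\Z/2n$ in the cyclic order
\[
(0,k),\ (0,k+1),\ (1,k+1),\ (1,k+2),\ \dots
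\]
Fix a net $\gamma$. An arc $e$ is \emph{admissible} for $(a,b)$ if it is not a leaf and
\begin{equation}\label{side}
a<e<b\ \text{ when } b-a=k+1,\qquad b<e<a+n\ \text{ when } b-a=k .
\end{equation}
The choice $e=\emptyset$ is always admissible. For the $j$-th window put $\cL_j=\max\alpha_e$ and $\cU_j=\min\beta_e$, over all admissible $e$.

We have $\cL_j<\cU_j$. Indeed, for admissible $e$ and $e'$,
\[
\beta_e-\alpha_{e'}=P(A\setminus e)+P(B\setminus e')+Q(A\setminus e')+Q(B\setminus e)-d .
\]
One of $A$, $B$ is unaffected by the deletions and no leaf is deleted, so the first four terms count each of the $d$ faces at least once. They count the face of the arc $a$ twice.

\begin{defn}
Let $V(\gamma)$ be the minimum of $\sum_{j\in\Z/2n}|h_{j+1}-h_j|$ over all choices of $h_j\in\Z+\frac12$ with $\cL_j<h_j<\cU_j$.
\end{defn}

\begin{thm}[Azar--Gabrielov]\label{main}
The number of real solutions of Problem~\ref{prob} satisfies
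\[
N\ge\frac1{2d-2}\sum_\gamma V(\gamma),
\]
where the sum is over all nets with $2d-2$ vertices.
\end{thm}

\begin{proof}
We may assume that $N$ is finite. For $t\in\R$, list the numbers in $y_1+\Z,\dots,y_{n-1}+\Z$ and $t+\Z$ in nondecreasing order, with repetitions. Shifting the indices by one changes $x_1+\dots+x_n$ by 1, so exactly one indexing $x(t)$ satisfies
\[
x_1+\dots+x_n=y_1+\dots+y_{n-1}+t .
\]
The configuration $x(t)$ is continuous in $t$. It is a collision when $t\equiv y_i\pmod 1$ for some $i$, and it lies in $\Delta$ otherwise. Also $x_i(t+n)=x_i(t)+1$. By Lemma~\ref{extend}, $\Lambda_\gamma(x(t))$ and $g_\gamma(t)=L_\gamma(x(t))$ are continuous functions of $t\in\R/n\Z$.

By \eqref{cong}, each pair $(\gamma,t)$ with $g_\gamma(t)\in\Z$ gives a solution $\Lambda_\gamma(x(t))$. The Wronskian of a solution determines $t$ modulo 1, and the solution together with $t\in\R/n\Z$ determines $\gamma$, by Theorem~\ref{EG} and Lemma~\ref{distinct}. So there are at most $nN$ such pairs. It remains to show that $g_\gamma$ is an integer at $V(\gamma)$ or more points.

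The points $t\equiv r,s\pmod 1$ cut $\R/n\Z$ into $2n$ open intervals. On each of them the indices $a,b$ with $x_a<r<x_{a+1}$ and $x_b<s<x_{b+1}$ are constant. As $t$ decreases, crossing $s$ increases $b$ by 1 and crossing $r$ increases $a$ by 1. Thus the intervals correspond to the windows, in cyclic order. Let $T_j$ be the interval of the $j$-th window. While $t$ runs through $T_j$, it passes every $y_i$ on its side of $\{r,s\}$, so each arc in \eqref{side} collapses at some moment.

Let $e$ be an admissible arc, and let $t\in T_j$ approach the moment when $e$ collapses. The limit pencil has no base point, by Lemma~\ref{distinct}. Hence $\ell_e\to0$, while $\delta$ has a positive limit. Lemma~\ref{ineq} now gives $\alpha_e<g_\gamma(t)<\beta_e$ for some $t\in T_j$. For $e=\emptyset$ it gives this directly.

So on $T_j$ the function $g_\gamma$ takes a value above $\cL_j$ and a value below $\cU_j$. By continuity, it lies in $(\cL_j,\cU_j)$ on a nonempty open subset of $T_j$. Choose $t_j$ in this subset with $g_\gamma(t_j)\notin\Z$, and put $h_j=\lfloor g_\gamma(t_j)\rfloor+\frac12$. Then $\cL_j<h_j<\cU_j$, and $g_\gamma$ takes at least $|h_{j+1}-h_j|$ integer values strictly between $t_j$ and $t_{j+1}$. Summing over $j$ completes the proof.
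\end{proof}

\begin{rem}
By Remark~\ref{same}, the intervals $(\cL_j,\cU_j)$ are those used in~\cite[Algorithm 6.10]{AG}, up to the direction of the cyclic order and an overall sign, neither of which affects $V$. That algorithm marks certain windows as maxima or minima. For each two cyclically successive marked windows it adds a term $\cL_i-\cU_j+1$, where $i$ is the maximum and $j$ the minimum. This term is at most $h_i-h_j$ for every allowed sequence $h$. By the triangle inequality, the output is at most $V(\gamma)$. Therefore Theorem~\ref{main} contains~\cite[Theorem 6.12]{AG}.
\end{rem}

\section{Explicit bounds for $k=1,2,3$}

In this section, we deduce closed bounds for small $k$. Those for $k=1,2$ are in~\cite[Sections 4 and 7]{AG}. We have not found the formula for $k=3$ in the literature.

Let $F_d$ be the number of nets in which arc 1 is a leaf and the next leaf is even. Deleting the chord $\{1,2\}$ identifies these nets with Dyck paths of length $2d-4$ whose first peak has even height. So $F_d$ is a Fine number~\cite{DS}; for $d=4,\dots,8$ it equals $1,2,6,18,57$.

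\begin{cor}
We have
\[
N\ge\begin{cases}
u_d-2u_{d-1}&\text{if }k=1,\\
F_d&\text{if }k=2,\\
F_d+2(u_{d-2}-u_{d-3})&\text{if }k=3.
\end{cases}
\]
\end{cor}

\begin{proof}
For each net take a sequence $h$ attaining $V(\gamma)$, and write $h(a,b)$ for its term at the window $(a,b)$. Then $V(\gamma)$ is the total number of times $h$ crosses an integer. The two neighbors of a leaf belong to one face. For a negative arc $i$ we obtain the following, whenever the pairs shown are windows. For a positive arc the signs of $h$ are reversed.
\begin{enumerate}
\item[(a)] If $i$ is a leaf, then $h(i-1,i+1)<0$ and $h(i-1,i+2)<0$, since $\beta_\emptyset\le0$.
\item[(b)] If $k=1$ and $i$ is not a leaf, then $h(i-1,i+1)>0$, since $\alpha_i\ge0$.
\item[(c)] If $k=3$, the arcs $i-2$ and $i$ are leaves, and $i+2$ is not, then $h(i-3,i+1)<-1$, since $\beta_\emptyset\le-1$. Also $|h(i-1,i+3)|<1$, since $\alpha_{i+2}\ge-1$ and $\beta_{i+2}\le1$.
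\end{enumerate}

Let $k=1$. By (b), any two consecutive arcs that are not leaves give a crossing of 0. For each of the $n$ pairs of consecutive arcs, this happens in $u_d-2u_{d-1}$ nets.

Let $k=2$ or $3$. By (a), any two successive leaves of opposite signs give a crossing of 0. By rotational symmetry, this yields $nF_d$ crossings over all nets.

Let $k=3$. Each $i$ as in (c), of either sign, gives a step at which $|h|$ drops below 1. These steps are distinct, since leaves are at least 2 apart. As $h$ is cyclic, $|h|$ rises above 1 equally often. Each of the $n$ arcs satisfies the hypothesis of (c) in $u_{d-2}-u_{d-3}$ nets, so we get a further $2n(u_{d-2}-u_{d-3})$ crossings, of $1$ or $-1$.

In each case Theorem~\ref{main} gives the stated bound.
\end{proof}

For $k=3$ and $d=5,\dots,14$ the formula gives $4$, $12$, $36$, $113$, $366$, $1216$, $4122$, $14202$, $49592$, $175124$. These are the values computed in the third row of~\cite[Table~1]{AG}.

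\end{document}
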